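\documentclass[leqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\d{{\partial}}
\def\cA{{\mathcal A}}
\def\cE{{\mathcal E}}
\def\cL{{\mathcal L}}
\def\cU{{\mathcal U}}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\diver}{div}
\numberwithin{equation}{section}

\title[Existence for QMHD via a Morawetz inequality]{Existence of finite energy weak solutions to the quantum Euler-Maxwell system via an interaction Morawetz inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Antonelli, Marcati and Scandone on global weak solutions to the quantum Euler-Maxwell system with large data. Beyond the energy bound, all a priori estimates come from one interaction Morawetz inequality, proved by integration by parts. When its weight is the energy density of the field, the inequality controls the Lorentz force. When its weight is the density of a dyadic piece of the wave function, it controls the pressure term. The fluid equations then follow by mollification. The proof needs no Strichartz estimates and no fractional derivatives, and it also removes the assumption that the magnetic potential be more regular than the energy requires.
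\end{abstract}

\subjclass[2020]{35Q35, 35Q40, 35Q55, 76Y05}
\keywords{Quantum MHD, Maxwell-Schr\"odinger, interaction Morawetz inequality, Lorentz force, weak solutions}

\maketitle

\section{Introduction and main result}

\subsection{Problem setup}
A quantum fluid in $\R^3$, with charge density $\rho$ and current $J$, is coupled to its electromagnetic field $(E,B)$ by the quantum Euler-Maxwell (or QMHD) system
\begin{equation}\label{eq:qmhd}
\begin{cases}
\d_t\rho+\diver J=0\\
\d_t J+\diver\big(\frac{J\otimes J}{\rho}\big)+\nabla P(\rho)=\rho E+J\wedge B+\frac12\rho\nabla\big(\frac{\Delta\sqrt\rho}{\sqrt\rho}\big)\\
\diver E=\rho,\quad\nabla\wedge E=-\d_tB\\
\diver B=0,\quad\nabla\wedge B=J+\d_tE.
\end{cases}
\end{equation}
We take $P(\rho)=\frac{\gamma-1}{\gamma}\rho^\gamma$ with $1<\gamma<3$, and we prescribe the value $(\rho_0,J_0,E_0,B_0)$ at $t=0$. If $J=\sqrt\rho\,\Lambda$, the energy reads
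\begin{equation}\label{eq:en}
\cE=\int_{\R^3}\frac12|\nabla\sqrt\rho|^2+\frac12|\Lambda|^2+\frac{\rho^\gamma}{\gamma}+\frac12|E|^2+\frac12|B|^2\,dx.
\end{equation}

\subsection{The Madelung transform and earlier results}
For the classical Euler-Maxwell system, global solutions are known near equilibrium \cite{GM}. In the quantum case large data become accessible through a wave function, as Antonelli and Marcati \cite{AM} showed in the absence of a magnetic field. The wave function behind \eqref{eq:qmhd} solves the nonlinear Maxwell-Schr\"odinger system
\begin{equation}\label{eq:MS}
\begin{cases}
i\d_t\psi+\frac12\Delta_A\psi=\phi\psi+|\psi|^{2(\gamma-1)}\psi\\
\d_t^2A-\Delta A=\mathbb PJ,\qquad\diver A=0.
\end{cases}
\end{equation}
Here $D=\nabla-iA$, $\Delta_A=D\cdot D$, $\mathbb P=\mathbb I+\nabla(-\Delta)^{-1}\diver$, $\phi=(-\Delta)^{-1}\rho$, and
\begin{equation}\label{eq:mad}
\rho=|\psi|^2,\quad J=\IM(\bar\psi D\psi),\quad E=-\d_tA-\nabla\phi,\quad B=\nabla\wedge A.
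\end{equation}
Without the power term, Guo, Nakamitsu and Strauss \cite{GNS} built weak solutions of \eqref{eq:MS} by vanishing viscosity, and global well-posedness was proved in \cite{NW,BT}. The power term was treated in \cite{ADM,AMS19}.

Global weak solutions of \eqref{eq:qmhd} were obtained by Antonelli, Marcati and Scandone \cite[Theorem 1.1]{AMS}, for $(\psi,A,\d_tA)$ initially in $H^1\times H^\sigma\times H^{\sigma-1}$ with $\sigma>1$; see also \cite{Sc} for external magnetic fields. Their proof, which builds on \cite{NW,AMS19}, first shows that $\psi\in L^2_tW^{1/2,6}_x$ and $A\in L^2_tL^\infty_x$, and that $A$ stays more regular than $H^1$. This takes Strichartz estimates for the wave equation, endpoint Strichartz and Koch-Tzvetkov estimates for the Schr\"odinger equation, a Kato-Ponce bound for $\mathbb PJ$, fractional product and chain rules, and an iteration when $\gamma$ is near $3$. The fluid equations are then extracted from Duhamel's formula by the method of \cite{An}. The proof below uses none of these tools.

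\subsection{Controlling the Lorentz force}
The energy gives $J\in L^{3/2}$ and $B\in L^2$, which is too little to define $J\wedge B$. Rather than improve each factor, we estimate the product. Let $w=\frac12(|E|^2+|B|^2)$ and $Z^2=\int_0^T\!\int w\rho\,dxdt$, and differentiate formally the bounded quantity
\[
\iint w(t,y)\,J(t,x)\cdot\frac{x-y}{|x-y|}\,dxdy.
\]
After integration in time, the quantum pressure produces $2\pi Z^2$. Every other term is nonnegative or controlled by the energy, except those containing the Lorentz force and the work $E\cdot J$. As $|J|\le\sqrt\rho\,|D\psi|$, these two are only \emph{linear} in $Z$. Hence $Z^2\le C(1+Z)$, and the Lorentz force is integrable.

The multiplier $x/|x|$ is that of Morawetz and Lin-Strauss \cite{LS}. Averaging its centre against the charge density, also after a frequency localization, is due to Colliander, Keel, Staffilani, Takaoka and Tao \cite{CKSTT1,CKSTT2}. Versions for two different solutions appear in \cite{PV}, and magnetic versions with a given potential in \cite{FV,CCL}. The ingredient which appears to be new is the use of the field energy as the weight.

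\subsection{Main result}
Following \cite{AMS}, we call $(\rho_0,J_0,E_0,B_0)$ \emph{$(1,\sigma)$-admissible} if it is obtained from \eqref{eq:mad} by replacing $(\psi,A,\d_tA)$ with some
\[
(\psi_0,A_0,A_1)\in H^1(\R^3;\C)\times H^\sigma(\R^3;\R^3)\times H^{\sigma-1}(\R^3;\R^3),\quad\diver A_0=\diver A_1=0.
\]

\begin{theorem}\label{th:main}
Let $\gamma\in(1,3)$ and $\sigma\ge1$. For every $(1,\sigma)$-admissible datum, system \eqref{eq:qmhd} has a global finite energy weak solution in the sense of Definition \ref{def:ws}. Its Lorentz force belongs to $L^2(0,T;L^1(\R^3))$ for every $T<\infty$.
\end{theorem}

\begin{remark}
The case $\sigma>1$ is \cite[Theorem 1.1]{AMS}. For $\sigma=1$ the integrability of the Lorentz force was left open in \cite{AMS19,AMS}. We obtain it for the solutions that we construct, and make no claim about arbitrary weak solutions of \eqref{eq:MS}. The separate stability statement \cite[Theorem 1.3]{AMS} is not considered here.
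\end{remark}

\subsection{Outline of the paper}
Section \ref{sec:prel} contains the definition of weak solution, the local balance laws and a viscous approximation of \eqref{eq:MS}. The Morawetz inequality and its two applications are in Section \ref{sec:apr}. In Section \ref{sec:der} we remove the viscosity and derive the fluid equations, and Section \ref{sec:fin} concludes the proof.

\section{Preliminaries}\label{sec:prel}
It suffices to treat $\sigma=1$. We fix $(\psi_0,A_0,A_1)$ as above and set
\[
p:=2\gamma-1\in(1,5),\qquad q:=\frac4{p-1}\in(1,\infty).
\]
We abbreviate $L^r(0,T;X)$ to $L^r_TX$ and $C([0,T];X)$ to $C_TX$, where $T<\infty$ is arbitrary. Constants implicit in $\lesssim$ may depend on $\gamma$, on $T$ and on the datum, but never on the parameters $\nu,\delta,N,z$ introduced below. Repeated indices are summed, and $\tau_zg(t,x):=g(t,x+z)$. For divergence-free $A$ we write
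\[
\cL:=i\d_t+\tfrac12\Delta_A=i\d_t+\tfrac12\Delta-iA\cdot\nabla-\tfrac12|A|^2.
\]
We work in the spaces
\begin{align*}
\cU_T&:=\{u\in C_TH^1\cap L^2_TH^2:\ \d_tu\in L^2_TL^2\},\\
\cA_T&:=\{A\in L^\infty_TH^1:\ \d_tA\in L^\infty_TL^2,\ \diver A=0\},
\end{align*}
with their natural norms. The Gagliardo-Nirenberg inequality $\|u\|_{L^\infty\cap W^{1,3}}^2\le C\|u\|_{H^1}\|u\|_{H^2}$ and the bound $\|u\|_{L^{10}}^{10}\le\|u\|_{L^\infty}^4\|u\|_{L^6}^6$ give
\begin{equation}\label{eq:GN}
\|u\|_{L^4_T(L^\infty\cap W^{1,3})}+\|u\|_{L^{10}_TL^{10}}\le C\|u\|_{\cU_T},
\end{equation}
with $C$ independent of $T$. By Sobolev's inequality and Plancherel's theorem,
\begin{equation}\label{eq:coul}
\|\nabla(-\Delta)^{-1}g\|_{L^2}\le C\|g\|_{L^{6/5}},\qquad\|\phi\|_{L^6}+\|\nabla\phi\|_{H^1}\le C\|\psi\|_{H^1}^2.
\end{equation}

\subsection{Polar factorization and the notion of weak solution}
For $u,A\in H^1$ put
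\[
\rho_u=|u|^2,\qquad J_u=\IM(\bar uDu),\qquad\Pi_u=\RE(\overline{Du}\otimes Du).
\]
We recall the polar factorization of \cite{AM,ADM}. Let $\varphi=u/|u|$ where $u\ne0$ and $\varphi=0$ elsewhere, and let $\Lambda_u=\IM(\bar\varphi Du)$. One has $\nabla|u|=\RE(\bar\varphi\nabla u)$, and $\nabla u=0$ a.e.\ on $\{u=0\}$ \cite[Theorems 6.17 and 6.19]{LL}. Thus $Du=\varphi(\nabla|u|+i\Lambda_u)$, and
\begin{equation}\label{eq:polar}
J_u=|u|\Lambda_u,\qquad\Pi_u=\nabla|u|\otimes\nabla|u|+\Lambda_u\otimes\Lambda_u.
\end{equation}
Moreover,
\begin{equation}\label{eq:curl}
\nabla\wedge J_u+\rho_uB=\IM(\overline{Du}\wedge Du)=2\nabla|u|\wedge\Lambda_u.
\end{equation}
The first equality follows from $[D_k,D_j]=i(\d_jA_k-\d_kA_j)$ for smooth $u,A$, and by density in general. Taking the trace in \eqref{eq:polar} and using $\diver A=0$, we find that the energy \eqref{eq:en} of the state \eqref{eq:mad}, with $\Lambda=\Lambda_\psi$, equals
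\begin{equation}\label{eq:enMS}
\cE=\int_{\R^3}\frac12|D\psi|^2+\frac{|\psi|^{2\gamma}}\gamma+\frac12\big(|\nabla\phi|^2+|\d_tA|^2+|\nabla A|^2\big)\,dx.
\end{equation}
We denote by $\cE_0$ the energy of the datum. The next definition is the one in \cite{AMS}.

\begin{definition}\label{def:ws}
A global finite energy weak solution of \eqref{eq:qmhd} is a quadruple $(\rho,J,E,B)$ with the following properties.
\begin{itemize}
\item[(i)] $\sqrt\rho\in L^2_{\rm loc}(0,\infty;H^1)$, and $J=\sqrt\rho\,\Lambda$ with $\Lambda\in L^2_{\rm loc}(0,\infty;L^2)$.
\item[(ii)] $E,B\in L^2_{\rm loc}(0,\infty;L^2)$.
\item[(iii)] $F_L:=\rho E+J\wedge B$ is locally integrable.
\item[(iv)] For all $\eta\in C_c^\infty([0,\infty)\times\R^3)$,
\[
\int_0^\infty\!\!\int\rho\,\d_t\eta+J\cdot\nabla\eta\,dxdt+\int\rho_0\,\eta(0)\,dx=0.
\]
\item[(v)] For all $\zeta\in C_c^\infty([0,\infty)\times\R^3;\R^3)$,
\begin{multline*}
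\int_0^\infty\!\!\int J\cdot\d_t\zeta+(\nabla\sqrt\rho\otimes\nabla\sqrt\rho+\Lambda\otimes\Lambda):\nabla\zeta+P(\rho)\diver\zeta\\
-\tfrac14\rho\,\Delta\diver\zeta+F_L\cdot\zeta\,dxdt+\int J_0\cdot\zeta(0)\,dx=0.
\end{multline*}
\item[(vi)] The four Maxwell equations in \eqref{eq:qmhd} hold in distributions.
\item[(vii)] $\cE(t)\le\cE_0$ for a.e.\ $t$.
\item[(viii)] $\nabla\wedge J+\rho B=2\nabla\sqrt\rho\wedge\Lambda$ in $\mathcal D'(\R^3)$ for a.e.\ $t$.
\end{itemize}
\end{definition}

\subsection{Local balance laws}
A source $G$ acts on the momentum through the bracket (compare \cite{CKSTT2})
\[
\{G,u\}:=2\RE(\bar GDu)-\nabla\RE(\bar Gu).
\]
For real $V$ we have $\{Vu,u\}=V\nabla\rho_u-\nabla(V\rho_u)$. Therefore
\begin{equation}\label{eq:brackets}
\{\phi u,u\}=-\rho_u\nabla\phi,\qquad\{|u|^{p-1}u,u\}=-\nabla P(\rho_u)
\end{equation}
for smooth $u$, and by density for all $u\in H^1\cap L^{2p}$.

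\begin{lemma}\label{le:bal}
Let $u\in\cU_T$ and $A\in\cA_T$. Then $\cL u\in L^2_TL^2$ and, in $\mathcal D'((0,T)\times\R^3)$,
\begin{align}
\d_t\rho_u+\diver J_u&=2\IM(\bar u\cL u),\label{eq:mass}\\
\d_tJ_u+\diver\Pi_u-\tfrac14\nabla\Delta\rho_u&=J_u\wedge B-\rho_u\d_tA+\{\cL u,u\}.\label{eq:mom}
\end{align}
\end{lemma}

\begin{proof}
Suppose first that $u$ and $A$ are smooth. Substituting $\d_tu=\frac i2\Delta_Au-i\cL u$, we get \eqref{eq:mass} and
\begin{align*}
\d_tJ_u+\rho_u\d_tA&=2\IM(\overline{\d_tu}\,Du)+\nabla\IM(\bar u\,\d_tu)\\
&=-\RE(\overline{\Delta_Au}\,Du)+\tfrac12\nabla\RE(\bar u\Delta_Au)+\{\cL u,u\}.
\end{align*}
Now $\RE(\bar u\Delta_Au)=\frac12\Delta\rho_u-|Du|^2$, while the formula for $[D_k,D_j]$ gives
\[
\RE(\overline{\Delta_Au}\,Du)=\diver\Pi_u-\RE(\overline{D_ku}\,D_kDu)=\diver\Pi_u-\tfrac12\nabla|Du|^2-J_u\wedge B.
\]
This proves \eqref{eq:mom}. In general, mollify $u$ and $A$ in $(t,x)$. Locally in time the mollifications converge in the norms of $\cU_T$ and of $L^4_tH^1\cap W^{1,4}_tL^2$, respectively. By \eqref{eq:GN}, the functions $u$, $Du$, $\cL u$, $Bu$ and $u\,\d_tA$ then converge in $L^2_tL^2$. Each term of \eqref{eq:mass}--\eqref{eq:mom} is a product of two of them, or a derivative of such a product.
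\end{proof}

\subsection{The viscous Maxwell-Schr\"odinger system}
In the spirit of \cite{GNS}, for $0<\nu\le1$ we consider
\begin{equation}\label{eq:visc}
\cL\psi=\phi\psi+|\psi|^{p-1}\psi+\nu\,\d_t\psi,\qquad\d_t^2A-\Delta A=\mathbb PJ.
\end{equation}
By \eqref{eq:mad} and the definition of $\mathbb P$, the second equation can be written as
\begin{equation}\label{eq:amp}
\d_tE+\Delta A+J=-R,\qquad R:=\nabla(-\Delta)^{-1}(\d_t\rho+\diver J).
\end{equation}

\begin{proposition}\label{pr:visc}
System \eqref{eq:visc} has a global solution with datum $(\psi_0,A_0,A_1)$ such that $(\psi,A)\in\cU_T\times\cA_T$ and $(A,\d_tA)\in C_T(H^1\times L^2)$ for all $T$. It satisfies
\begin{gather}
\cE(t)+2\nu\int_0^t\|\d_t\psi\|_{L^2}^2\,ds=\cE_0,\label{eq:diss}\\
\|\psi\|_{L^\infty_TH^1}+\|A\|_{\cA_T}\lesssim1.\label{eq:B0}
\end{gather}
\end{proposition}

\begin{proof}
The first equation is parabolic:
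\[
(i-\nu)\d_t\psi+\tfrac12\Delta\psi=F:=iA\cdot\nabla\psi+\big(\tfrac12|A|^2+\phi+|\psi|^{p-1}\big)\psi.
\]
For $T\le1$ and given $F,J\in L^2_TL^2$, the linear energy estimates read
\[
\|\psi\|_{\cU_T}+\|A\|_{\cA_T}\le C_\nu\big(\|(\psi_0,A_0,A_1)\|_{H^1\times H^1\times L^2}+\|(F,J)\|_{L^2_TL^2}\big).
\]
Since $2<2p<10$, H\"older's inequality and \eqref{eq:GN} give some $\beta>0$ with
\[
\|u\|_{L^2_T(L^\infty\cap W^{1,3})}+\|u\|_{L^{2p}_TL^{2p}}\le CT^\beta\|u\|_{\cU_T}.
\]
We estimate $A\cdot\nabla\psi$ and $\phi\psi$ in $L^6\cdot L^3$, the terms $|A|^2\psi$ and $J$ in $L^2\cdot L^\infty$, and the power through the $L^{2p}_TL^{2p}$ norm. It follows that, on the ball of radius $r$ in $\cU_T\times\cA_T$, the map $(\psi,A)\mapsto(F,J)\in L^2_TL^2$ has Lipschitz constant $C(r)T^\beta$; it vanishes at the origin. The contraction principle gives a solution for a time depending only on $\nu$, $\gamma$ and the norm of the datum.

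All terms of the first equation lie in $L^2_TL^2$, and so does $J$. We may thus multiply the first equation by $2\d_t\bar\psi$, integrate the real part, and combine it with the energy identity of the wave equation. The two terms $\int J\cdot\d_tA$ cancel, which gives \eqref{eq:diss}. Also,
\[
\frac d{dt}\|\psi\|_{L^2}^2=-\frac{2\nu}{1+\nu^2}\int\frac12|D\psi|^2+\phi\rho+\rho^\gamma\,dx\le0.
\]
As $|\nabla|\psi||\le|D\psi|$, the norm $\|\psi\|_{L^3}$ is bounded, and hence so is $\|\nabla\psi\|_{L^2}\le\|D\psi\|_{L^2}+\|A\|_{L^6}\|\psi\|_{L^3}$. Finally $\|A(t)\|_{L^2}\le\|A_0\|_{L^2}+t\sqrt{2\cE_0}$. This proves \eqref{eq:B0}, so the solution is global.
\end{proof}

\section{A priori estimates for the viscous Maxwell-Schr\"odinger system}\label{sec:apr}
To handle commutators we need all of $\nabla A$, and not only $B$. We therefore use the field energy density in the form
\[
e:=\tfrac12\big(|E|^2+|\nabla A|^2\big).
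\]
The goal of this section is the following result.

\begin{proposition}\label{pr:apriori}
The solutions of Proposition \ref{pr:visc} satisfy, uniformly in $\nu$,
\begin{gather}
\sup_{z\in\R^3}\|\psi\,\tau_z\sqrt e\|_{L^2_TL^2}\lesssim1,\label{eq:B1}\\
\big\||\psi|^p\big\|_{L^q_TL^2}\lesssim1.\label{eq:B2}
\end{gather}
\end{proposition}

\subsection{The interaction Morawetz inequality}
Both bounds come from the next lemma.

\begin{lemma}\label{le:mor}
Let $u\in\cU_T$ and $A\in\cA_T$ satisfy $\|u\|_{L^\infty_TH^1}+\|A\|_{\cA_T}\lesssim1$, and write $\cL u=\mu|u|^{p-1}u+G$ with $\mu\in\{0,1\}$. Let $0\le w\in C_TL^1$ and $S,h\in L^1_TL^1$ satisfy $\d_tw+\diver S=h$. Then
\begin{equation}\label{eq:mor}
\begin{split}
\int_0^T\!\!\int w|u|^2\,dxdt&\lesssim\|w\|_{L^\infty_TL^1}\big(1+\|Bu\|_{L^2_TL^2}+\|G\|_{L^1_TL^2}\big)\\
&\quad+\|h\|_{L^1_TL^1}\|u\|_{L^\infty_TL^2}+\|S\|_{L^1_TL^1}.
\end{split}
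\end{equation}
If $(w,S)=(\rho_u,J_u)$, the last term can be omitted.
\end{lemma}

\begin{proof}
For $\delta>0$ let $a(x)=(|x|^2+\delta^2)^{1/2}$ and let $K=\nabla^2a$ be its Hessian. Then
\[
|\nabla a|\le1,\qquad0\le K\le|x|^{-1}\mathbb I,\qquad-\Delta^2a=15\,\delta^4a^{-7},
\]
and the last function is $8\pi$ times an approximate identity. Set $\zeta=\nabla a*w$. This field and its space derivatives are bounded and continuous, with
\[
|\zeta|\le W:=\|w\|_{L^\infty_TL^1},\qquad\diver\zeta\ge0,\qquad\d_t\zeta=\nabla a*h-K*S\in L^1_TL^\infty.
\]
All the products in \eqref{eq:mom} lie in $L^1_TL^1$, and $J_u\in C_TL^1$. After a cutoff in $x$ and a mollification in $t$ we may therefore test \eqref{eq:mom} with $\zeta$. Using \eqref{eq:brackets}, we obtain
\begin{equation}\label{eq:id}
\begin{split}
&\frac14\int_0^T\!\!\int\rho_u\,(-\Delta^2a*w)+\mu\int_0^T\!\!\int P(\rho_u)\diver\zeta+\int_0^TQ\,dt\\
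&\quad=\Big[\int J_u\cdot\zeta\Big]_0^T-\int_0^T\!\!\int\big(J_u\wedge B-\rho_u\d_tA+2\RE(\bar GDu)\big)\cdot\zeta\\
&\qquad-\int_0^T\!\!\int J_u\cdot(\nabla a*h)-\int_0^T\!\!\int\RE(\bar Gu)\,(\Delta a*w),
\end{split}
\end{equation}
where
\[
Q(t)=\iint w(y)\,\Pi_u(x):K(x-y)-J_u(x)\cdot K(x-y)S(y)\,dxdy.
\]

We have $|J_u|\le|u||Du|$, and $Du$, $\rho_u$, $\d_tA$ are bounded in $L^\infty_TL^2$. So the first two terms on the right of \eqref{eq:id} are $\lesssim W(1+\|Bu\|_{L^2_TL^2}+\|G\|_{L^1_TL^2})$, and the third is $\lesssim\|h\|_{L^1_TL^1}\|u\|_{L^\infty_TL^2}$. By Hardy's inequality,
\begin{equation}\label{eq:hardy}
\sup_y\int\frac{|g(x)||u(x)|}{|x-y|}\,dx\le2\|g\|_{L^2}\|\nabla u\|_{L^2}\lesssim\|g\|_{L^2}.
\end{equation}
Taking $g=G$, we see that the fourth term is $\lesssim W\|G\|_{L^1_TL^2}$.

On the left of \eqref{eq:id} the pressure term is nonnegative. Since $\Pi_u:K\ge0$, inequality \eqref{eq:hardy} with $g=Du$ gives $-Q\lesssim\|S\|_{L^1}$. If $(w,S)=(\rho_u,J_u)$, we use instead \eqref{eq:polar} and the evenness of $K$ to get
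\[
Q\ge\frac12\iint\xi\cdot K(x-y)\xi\,dxdy\ge0,\qquad\xi:=|u(y)|\Lambda_u(x)-|u(x)|\Lambda_u(y).
\]
In both cases the first term of \eqref{eq:id} obeys the asserted bound. As $\delta\to0$ we have $0\le-\Delta^2a*w\to8\pi w$ in $L^1_TL^1$, and Fatou's lemma concludes the proof.
\end{proof}

\subsection{The electromagnetic field}

\begin{proof}[Proof of \eqref{eq:B1}]
Call $Z$ the left side of \eqref{eq:B1}. It is finite, because $\psi\in L^2_TL^\infty$ and $e\in C_TL^1$. By \eqref{eq:amp} and \eqref{eq:mad},
\[
\d_tE=-\Delta A-J-R,\qquad\d_t\d_kA=-\d_kE-\d_k\nabla\phi.
\]
By \eqref{eq:mass} we have $\d_t\rho+\diver J=2\nu\IM(\bar\psi\d_t\psi)$, so \eqref{eq:coul} and \eqref{eq:diss} give
\[
\|R\|_{L^2_TL^2}\lesssim\|\psi\|_{L^\infty_TL^3}\|\nu\d_t\psi\|_{L^2_TL^2}\lesssim1.
\]
Multiplying the two equations by $E$ and $\d_kA$, we find $\d_te+\diver S=h$ with
\[
S_k=E\cdot\d_kA,\qquad h=-E\cdot(J+R)-\nabla A:\nabla^2\phi.
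\]
This step is justified by mollifying in $x$, since the equations have constant coefficients and the sources $J$, $R$, $\nabla^2\phi$ lie in $L^2_TL^2$. From \eqref{eq:B0}, \eqref{eq:coul} and $|E\cdot J|\le|E\psi||D\psi|$ we get
\[
\|e\|_{L^\infty_TL^1}+\|S\|_{L^1_TL^1}\lesssim1,\qquad\|h\|_{L^1_TL^1}+\|B\psi\|_{L^2_TL^2}\lesssim1+Z.
\]
Apply Lemma \ref{le:mor} to $u=\psi$ and the triple $(\tau_ze,\tau_zS,\tau_zh)$, with $\mu=1$. Here $G=\phi\psi+\nu\d_t\psi$ is bounded in $L^2_TL^2$. Taking the supremum over $z$ yields $Z^2\lesssim1+Z$, whence $Z\lesssim1$.
\end{proof}

The supremum over translations in \eqref{eq:B1} allows us to commute $\cL$ with convolutions, as in the commutator lemma of Friedrichs and DiPerna-Lions \cite{DL}.

\begin{lemma}\label{le:comm}
Let $(\psi,A)$ be any pair satisfying \eqref{eq:B0} and \eqref{eq:B1}. Fix a Schwartz function $k$ and set $k_N(x)=N^3k(Nx)$. Then, uniformly in $N\ge1$,
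\[
\|B\,(k_N*\psi)\|_{L^2_TL^2}+\|\cL(k_N*\psi)-k_N*\cL\psi\|_{L^2_TL^2}\lesssim1.
\]
\end{lemma}

\begin{proof}
The first term is bounded by \eqref{eq:B1} and Minkowski's inequality. In the second, $i\d_t+\frac12\Delta$ commutes with the convolution, and both terms containing $|A|^2$ are bounded in $L^\infty_TL^2$ because $H^1\subset L^6$. Since $\diver A=0$, what remains is
\[
A\cdot\nabla(k_N*\psi)-k_N*(A\cdot\nabla\psi)=\int\nabla k_N(z)\cdot\tau_{-z}\big[(\tau_zA-A)\psi\big]\,dz.
\]
By \eqref{eq:B1},
\[
\|(\tau_zA-A)\psi\|_{L^2_TL^2}\le|z|\int_0^1\|\psi\,\tau_{sz}\nabla A\|_{L^2_TL^2}\,ds\lesssim|z|,
\]
and $\int|z||\nabla k_N(z)|\,dz$ does not depend on $N$.
\end{proof}

\subsection{The pressure term}

\begin{proof}[Proof of \eqref{eq:B2}]
Set $Y=1+\||\psi|^p\|_{L^1_TL^2}$, which is finite by \eqref{eq:GN}. Let $\psi=\sum_N\psi_N$, $N=1,2,4,\dots$, be a smooth inhomogeneous Littlewood-Paley decomposition. Thus $\psi_N=k_N*\psi$, with one Schwartz function $k$ for $N=1$ and another for all $N\ge2$. By \eqref{eq:visc}, \eqref{eq:diss}, \eqref{eq:B0} and Lemma \ref{le:comm},
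\[
\|\psi_N\|_{L^\infty_TL^2}\lesssim N^{-1},\qquad\|\psi_N\|_{L^\infty_TH^1}+\|B\psi_N\|_{L^2_TL^2}\lesssim1,\qquad\|\cL\psi_N\|_{L^1_TL^2}\lesssim Y.
\]
Apply Lemma \ref{le:mor} with $u=\psi_N$, $\mu=0$ and $(w,S)=(\rho_u,J_u)$. Then $\|w\|_{L^\infty_TL^1}\lesssim N^{-2}$, and $\|h\|_{L^1_TL^1}\lesssim N^{-1}Y$ by \eqref{eq:mass}. Hence
\[
\int_0^T\|\psi_N\|_{L^4}^4\,dt\lesssim N^{-2}Y.
\]
Bernstein's inequality gives $\|\psi_N\|_{L^{10}}\lesssim N^{9/20}\|\psi_N\|_{L^4}$ and $\|\psi_N\|_{L^4}\lesssim N^{-1/4}$, so that $\|\psi_N\|_{L^{10}}^5\lesssim N^2\|\psi_N\|_{L^4}^4$. Since $2p=2(1-\frac1q)+\frac{10}q$, H\"older's inequality now yields
\[
\int_0^T\|\psi_N\|_{L^{2p}}^{pq}\,dt\le\int_0^T\|\psi_N\|_{L^2}^{q-1}\|\psi_N\|_{L^{10}}^5\,dt\lesssim N^{1-q}\,Y.
\]
As $q>1$, we can sum the norms $\|\psi_N\|_{L^{pq}_TL^{2p}}$ over dyadic $N$, and we obtain
\[
\big\||\psi|^p\big\|_{L^q_TL^2}=\|\psi\|_{L^{pq}_TL^{2p}}^p\lesssim Y^{1/q}.
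\]
In particular $Y\lesssim Y^{1/q}$. Therefore $Y\lesssim1$, and \eqref{eq:B2} follows.
\end{proof}

\section{Derivation of the hydrodynamic equations}\label{sec:der}
We remove the viscosity in the equations for $(\psi,A)$, where weak convergence is enough. The fluid equations are then derived for the limit itself, so strong convergence of the gradients as $\nu\to0$ is never needed.

\subsection{The inviscid limit}

\begin{proposition}\label{pr:lim}
System \eqref{eq:MS} has a global distributional solution such that $(\psi,A,\d_tA)$ is weakly continuous in $H^1\times H^1\times L^2$ and equals $(\psi_0,A_0,A_1)$ at $t=0$. It satisfies $\cE(t)\le\cE_0$ for all $t$. For all $T$, it satisfies $\d_t\psi\in L^\infty_TH^{-1}$ and the bounds \eqref{eq:B0}, \eqref{eq:B1}, \eqref{eq:B2}.
\end{proposition}

\begin{proof}
Let $(\psi^\nu,A^\nu)$ be the solutions of Proposition \ref{pr:visc}. The spaces $L^{3/2}$ and $L^{(p+1)/p}$ embed in $H^{-1}$, so \eqref{eq:visc} and \eqref{eq:B0} bound $\d_t\psi^\nu$ and $\d_t^2A^\nu$ in $L^\infty_TH^{-1}$. By the Arzel\`a-Ascoli theorem and a diagonal argument, along a sequence $\nu\to0$,
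\[
(\psi^\nu,A^\nu,\d_tA^\nu)(t)\rightharpoonup(\psi,A,\d_tA)(t)\quad\text{in }H^1\times H^1\times L^2\text{ for every }t\ge0,
\]
and the limit is weakly continuous. For each $t$, Rellich's theorem gives $\psi^\nu\to\psi$ and $A^\nu\to A$ in $L^r_{\rm loc}$ for $r<6$. Consequently $|\psi^\nu|^{p-1}\psi^\nu\to|\psi|^{p-1}\psi$ in $L^1_{\rm loc}$, and
\begin{equation}\label{eq:weak}
\begin{gathered}
(\nabla-iA^\nu)\psi^\nu\rightharpoonup D\psi\ \text{ in }L^2,\qquad J^\nu\rightharpoonup J\ \text{ in }L^{3/2},\\
\rho^\nu\rightharpoonup\rho\ \text{ in }L^{6/5},\qquad\phi^\nu\rightharpoonup\phi\ \text{ in }\dot H^1.
\end{gathered}
\end{equation}
Each remaining product in \eqref{eq:visc} has at most one factor which does not converge strongly in $L^r_{\rm loc}$. By dominated convergence in $t$, the limit solves \eqref{eq:MS}. In the same way $\psi^\nu\tau_zE^\nu$, $\psi^\nu\tau_z\nabla A^\nu$ and $|\psi^\nu|^p$ converge in distributions to the corresponding expressions in $(\psi,A)$. The three bounds, and the inequality for the energy \eqref{eq:enMS}, follow from the weak lower semicontinuity of norms.
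\end{proof}

\subsection{Continuity and momentum equations}

\begin{proposition}\label{pr:hydro}
The solution of Proposition \ref{pr:lim} satisfies, in $\mathcal D'((0,\infty)\times\R^3)$,
\begin{equation}\label{eq:hydro}
\d_t\rho+\diver J=0,\qquad\d_tJ+\diver\Pi_\psi+\nabla P(\rho)-\tfrac14\nabla\Delta\rho=\rho E+J\wedge B.
\end{equation}
\end{proposition}

\begin{proof}
Take $k\in C_c^\infty(\R^3)$ with $\int k=1$, and let $u_N=k_N*\psi$. Then $u_N\in\cU_T$, so Lemma \ref{le:bal} applies to $(u_N,A)$. As $N\to\infty$, dominated convergence gives
\[
u_N\to\psi\ \text{ in }L^s_TH^1,\qquad Du_N\to D\psi\ \text{ in }L^s_TL^2,\qquad\text{for all }s<\infty.
\]
Let $r=\min\{q,2\}>1$. By \eqref{eq:B2}, $\cL\psi=\phi\psi+|\psi|^{p-1}\psi$ belongs to $L^r_TL^2$. Lemma \ref{le:comm} then shows that $\cL u_N$ and $Bu_N$ are bounded in $L^r_TL^2$. They converge to $\cL\psi$ and $B\psi$ in distributions, hence weakly in $L^r_TL^2$.

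In \eqref{eq:mass}--\eqref{eq:mom} we have $J_u\wedge B=\IM(Du\wedge\overline{Bu})$. Thus the two weakly convergent quantities are only multiplied by $u_N$ or $Du_N$, which converge strongly in $L^{r'}_TL^2$. The other terms pass to the limit by the strong convergence alone. So \eqref{eq:mass}--\eqref{eq:mom} hold for $u=\psi$. Finally $\IM(\bar\psi\cL\psi)=0$, and \eqref{eq:brackets} gives $\{\cL\psi,\psi\}=-\rho\nabla\phi-\nabla P(\rho)$, because $\psi(t)\in H^1\cap L^{2p}$ for a.e.\ $t$.
\end{proof}

\section{Proof of the main result}\label{sec:fin}

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $(\psi,A)$ be given by Proposition \ref{pr:lim}. Define $(\rho,J,E,B)$ by \eqref{eq:mad} and set $\Lambda=\Lambda_\psi$. The weak continuity of $(\psi,A,\d_tA)$ and the argument for \eqref{eq:weak} show that $(\rho,J,E,B)$ is continuous from $[0,\infty)$ to $\mathcal D'(\R^3)$, with value $(\rho_0,J_0,E_0,B_0)$ at $t=0$. We go through Definition \ref{def:ws}.

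Properties (i) and (ii) follow from \eqref{eq:B0}, \eqref{eq:polar} and \eqref{eq:coul}.

For (iii), we have $|F_L|\lesssim|\psi|\sqrt e\,(|\psi|+|D\psi|)$. Hence $F_L\in L^2_TL^1$ by \eqref{eq:B1}.

For (iv) and (v), insert \eqref{eq:polar} in \eqref{eq:hydro} and test with $\chi(t/\varepsilon)\eta$ and $\chi(t/\varepsilon)\zeta$, where $\chi$ is smooth, vanishes near $0$ and equals $1$ on $[1,\infty)$. The functions $\rho$, $J$, $\Pi_\psi$, $P(\rho)$ and $F_L$ are in $L^1_TL^1$, and $(\rho,J)$ is weakly continuous at $t=0$. Letting $\varepsilon\to0$ gives both identities.

For (vi), the continuity equation shows that $R=0$ in \eqref{eq:amp}. Since $\nabla\wedge B=-\Delta A$, this is the equation $\nabla\wedge B=J+\d_tE$. The other three Maxwell equations are immediate from \eqref{eq:mad} and $\diver A=0$.

Property (vii) is part of Proposition \ref{pr:lim}, and (viii) is \eqref{eq:curl}.
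\end{proof}

\end{document}
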